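\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the walk-spectral Tur\'an theorem\\ for color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikiforov [Linear Algebra Appl.\ (2006)] proved that $\lambda^\ell(G)\le(1-\frac1r)w_\ell(G)$ for $K_{r+1}$-free graphs $G$, where $\lambda(G)$ is the spectral radius and $w_\ell(G)$ counts the walks on $\ell$ vertices. Li [arXiv:2608.24388 (2026)] extended this bound to $F$-free graphs of large spectral radius, for all color-critical $F$ with $\chi(F)=r+1\ge3$ and all $(r,\ell)\ne(2,2)$, and found the extremal graphs. That proof relies on the graph removal lemma, the Erd\H{o}s--Stone--Simonovits theorem, the stability theorem, Simonovits' exact theorem and a flatness lemma for the Perron vector.

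We give a short self-contained proof of the whole theorem, equality cases included, which needs none of these results. It also gives an explicit threshold. The main step is to maximize a quadratic form over a box, which reduces the underlying weighted Tur\'an problem to graphs of large weighted minimum degree.
\end{abstract}

\section{Introduction}

Let $\lambda(G)$ be the largest eigenvalue of the adjacency matrix of a graph $G$, and let $w_\ell(G)$ be the number of walks on $\ell$ vertices in $G$. Thus $w_1(G)$ is the order of $G$ and $w_2(G)$ is twice its size. In 2006, Nikiforov \cite{Nik2006} showed that if $G$ has no copy of $K_{r+1}$, then
\begin{equation}\label{eq:main}
  \lambda^\ell(G)\le\Bigl(1-\frac1r\Bigr)w_\ell(G)
\end{equation}
for all $\ell\ge1$. The case $\ell=1$ is due to Wilf \cite{Wilf}, and the case $\ell=2$ is an earlier result of Nikiforov \cite{Nik2002}. Either one implies Tur\'an's bound on the number of edges. Chao and Yu \cite{CY} later gave an entropy proof of \eqref{eq:main} that applies to all trees in place of paths.

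A graph is \emph{color-critical} if deleting a suitable edge lowers its chromatic number. Simonovits \cite{Sim} proved that Tur\'an's theorem holds for large graphs when $K_{r+1}$ is replaced by any color-critical graph $F$ with $\chi(F)=r+1$. The corresponding extension of \eqref{eq:main} was obtained by Nikiforov \cite{Nik2009} for $\ell=1$, and by Li, Liu and Zhang \cite{LLZ2} for $\ell=2$ and $r\ge3$. The latter authors \cite{LLZ1} also proved an asymptotic version for every $\ell$ and every non-bipartite $F$.

\subsection{The walk-spectral Tur\'an theorem}

The exact bound for general $\ell$ is the main result of a recent paper of Li \cite[Theorem 1.1]{Li}. We state it with an explicit threshold. For integers $r,t\ge2$, put
\begin{equation}\label{eq:constants}
  \eps:=\frac1{r^3(r+1)},\qquad
  \eta:=\frac{\eps^{\,rt^r+1}}{rt^2},\qquad
  \lambda_0:=\frac{16}{\eta^{3}}.
\end{equation}

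\begin{theorem}\label{thm:main}
Let $F$ be a color-critical graph on $t$ vertices with $\chi(F)=r+1\ge3$, and let $\ell\ge1$ with $(r,\ell)\ne(2,2)$. Then \eqref{eq:main} holds for every $F$-free graph $G$ with $\lambda(G)\ge\lambda_0$. Equality holds exactly when $G$, after its isolated vertices are discarded if $\ell\ge2$, is
\begin{itemize}
\item a complete bipartite graph, if $r=2$ and $\ell$ is even;
\item a regular complete $r$-partite graph, in all other cases.
\end{itemize}
\end{theorem}

The excluded pair is a true exception: a book with many pages has no $C_5$, yet it satisfies $\lambda^2>w_2/2$. The purpose of this note is to give a short proof of Theorem \ref{thm:main} from first principles.

\subsection{A weighted Tur\'an theorem}

Following \cite{Li}, we pass through a statement about vertex weights. For a probability vector $\bm p$ on $V(G)$, write
\[
  \Phi_G(\bm p):=2\sum_{uv\in E(G)}p_up_v .
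\]
Let $K_r^+[t]$ be the complete $r$-partite graph with parts of size $t$, with one edge added inside a part.

\begin{theorem}\label{thm:weighted}
Let $r,t\ge2$, let $G$ be $K_r^+[t]$-free, and let $\bm p$ be a probability vector on $V(G)$ with $\norm{\bm p}_\infty\le\eta$. Then $\Phi_G(\bm p)\le1-\frac1r$. Equality holds if and only if the support of $\bm p$ induces a complete $r$-partite graph in which every part has weight $\frac1r$.
\end{theorem}

The inequality, with an unspecified $\eta$, is \cite[Theorem 1.8]{Li}, and it accounts for most of the work in that paper. There it is derived by rational approximation, a blow-up, the removal lemma, the Erd\H{o}s--Stone--Simonovits and stability theorems, a random rounding, and an analysis of nearly $r$-partite graphs. Our proof takes about a page. It also yields the equality case, so Simonovits' theorem is no longer needed to identify the extremal graphs in Theorem \ref{thm:main}.

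\subsection{Proof overview and organization}

\noindent{\bf The spectral Tur\'an theorem.}
We keep the plan of \cite{Li}. Let $\pi$ be the vector of squared coordinates of the unit Perron vector. If all coordinates of $\pi$ are small, then Theorem \ref{thm:weighted} is combined with Li's bridge inequality $\lambda^\ell\le\Phi_G(\pi)w_\ell$, which we prove by the AM--GM inequality. If some coordinate is large, then we count walks directly, with no forbidden subgraph. For this we subtract a multiple of the Perron vector from the all-ones vector. The resulting identity \eqref{eq:identity} replaces the flatness lemma of \cite{LLZ1}, and the cases $\chi(F)=3$ and $\chi(F)\ge4$ no longer need separate proofs. The estimates for odd $\ell$ and for even $\ell\ge4$ are adapted from \cite[Lemmas 4.5 and 4.6]{Li}.

\smallskip
\noindent{\bf The weighted Tur\'an theorem.}
This is where our route differs from that of \cite{Li}. We lower the weights so as to maximize a quadratic form, which is a continuous version of deleting vertices of small degree. The vertices that keep a positive weight have large weighted degree, and a $K_{r+1}$ among them would grow into a $K_r^+[t]$. So the Motzkin--Straus inequality applies to them, and it shows that no weight was lowered at all.

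The growing step is a weighted form of classical arguments. We find an edge lying in many cliques as in Erd\H{o}s \cite{Erd1969} and Bollob\'as and Nikiforov \cite{BN}, and we blow these cliques up by convexity as in Erd\H{o}s \cite{Erd1964}. For related unweighted results, see Erd\H{o}s and Simonovits \cite{ES} and Nikiforov \cite{Nik2010}. Edges lying in many cliques were studied under an edge-spectral hypothesis in \cite{LLZ3}.

\smallskip
\noindent{\bf Organization.}
Section \ref{sec:prelim} recalls two standard facts, with proofs. Section \ref{sec:bridge} treats the bridge. Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem \ref{thm:weighted}, which is proved independently in Section \ref{sec:weighted}.

\smallskip
\noindent{\bf Notation.}
Graphs are finite and simple. When $G$ is clear, we write $V$, $A$, $\lambda$ and $w_\ell$ for its vertex set, adjacency matrix, spectral radius and walk count, so that $w_\ell=\one^\T A^{\ell-1}\one$. A vertex $v$ has neighborhood $N(v)$, degree $d_v$ and standard basis vector $\bm e_v$. We put $p(S):=\sum_{v\in S}p_v$, and $\norm{\cdot}$ is the Euclidean norm. A \emph{Perron vector} of a connected graph is a positive eigenvector for $\lambda$.

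\section{Preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:template}
A color-critical graph $F$ on $t$ vertices with $\chi(F)=r+1\ge3$ is a subgraph of $K_r^+[t]$.
\end{lemma}

\begin{proof}
For some edge $e$, the graph $F-e$ has a proper $r$-coloring. Each class has at most $t$ vertices, and $e$ is the only edge of $F$ that can lie inside a class.
\end{proof}

We include a proof of the next result, by the degree argument of Erd\H{o}s \cite{Erd1970}, because we need its equality case.

\begin{lemma}[Motzkin--Straus \cite{MS}]\label{lem:MS}
Let $r\ge1$, let $G$ be $K_{r+1}$-free, and let $\bm p$ be a positive probability vector on $V$. Then $\Phi_G(\bm p)\le1-\frac1r$, with equality if and only if $G$ is complete $r$-partite and every part has weight $\frac1r$.
\end{lemma}

\begin{proof}
The case $r=1$ and the ``if'' part are clear. Let $r\ge2$, and assume that $G$ has an edge. Choose $u$ to maximize $\Delta:=p(N(u))$, and put $R:=V\setminus N(u)$. Every edge lies in the $K_r$-free graph $G[N(u)]$ or meets $R$. By induction,
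\begin{align*}
  \Phi_G(\bm p)&\le\frac{r-2}{r-1}\Delta^2+2\sum_{v\in R}p_v\,p(N(v))\\
  &\le\frac{r-2}{r-1}\Delta^2+2\Delta(1-\Delta)
   =1-\frac1r-\frac r{r-1}\Bigl(\Delta-1+\frac1r\Bigr)^2 .
\end{align*}
Suppose that $\Phi_G(\bm p)=1-\frac1r$. Then $\Delta=1-\frac1r$, and $G[N(u)]$ is complete $(r-1)$-partite with parts of equal weight. The set $R$ is independent, as its edges were counted twice. Finally, each $v\in R$ has $p(N(v))=\Delta$, so $N(v)=N(u)$.
\end{proof}

\section{The Perron bridge}\label{sec:bridge}

The following inequality is \cite[Theorem 1.6]{Li}. The proof below is a condensed form of Li's entropy computation.

\begin{lemma}\label{lem:bridge}
Let $G$ be a connected graph with an edge, let $\bm x$ be its unit Perron vector, and let $\pi_v:=x_v^2$. Then $\lambda^\ell\le\Phi_G(\pi)\,w_\ell$ for all $\ell\ge1$. If equality holds, then $x_ux_v$ takes the same value on all edges $uv$.
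\end{lemma}

\begin{proof}
For $k\ge0$, put $\mu_k(u,v):=\lambda^{-k}(A^k)_{uv}\,x_ux_v$. Since $A^k\bm x=\lambda^k\bm x$, this is a probability distribution on $V\times V$ with both marginals equal to $\pi$. Hence the geometric mean of $x_ux_v$ under $\mu_k$ is $\gamma:=\prod_vx_v^{2\pi_v}$, whatever the value of $k$. The weighted AM--GM inequality gives
\[
  \frac{w_\ell}{\lambda^{\ell-1}}=\sum_{u,v}\frac{\mu_{\ell-1}(u,v)}{x_ux_v}\ge\frac1\gamma
  \qquad\text{and}\qquad
  \frac{\Phi_G(\pi)}{\lambda}=\sum_{u,v}\mu_1(u,v)\,x_ux_v\ge\gamma .
\]
Multiply the two inequalities. Equality in the second one forces $x_ux_v=\gamma$ on every edge.
\end{proof}

\section{Large Perron coordinates and the proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Graphs with a large Perron coordinate}

\begin{lemma}\label{lem:peak}
Let $G$ be a connected graph, let $\bm x$ be its Perron vector with largest coordinate $1$, and put $q:=\norm{\bm x}^2$. If $\lambda\ge16q^3$, then
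\begin{itemize}
\item[\rm(a)] $w_\ell>2\lambda^\ell$ for odd $\ell$;
\item[\rm(b)] $w_2>\frac32\lambda^2$;
\item[\rm(c)] $w_\ell\ge2\lambda^\ell$ for even $\ell\ge4$, with equality only if $G$ is complete bipartite.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $1\le q\le\lambda/16$. Fix $u$ with $x_u=1$, and put $N:=N(u)$ and $s:=\sum_vx_v$. Then $s\ge\sum_{v\in N}x_v=\lambda$. The vector $\bm z:=\one-\bm x$ is nonnegative, and expanding $(\bm x+\bm z)^\T A^{\ell-1}(\bm x+\bm z)$ gives
\begin{equation}\label{eq:identity}
  w_\ell=\lambda^{\ell-1}(2s-q)+\bm z^\T A^{\ell-1}\bm z .
\end{equation}
Also, for every vector $\bm f$ and every even $k\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
  \bm f^\T A^k\bm f=\norm{A^{k/2}\bm f}^2\ge\lambda^k(\bm f^\T\bm x)^2/q .
\end{equation}
For odd $\ell$, taking $\bm f=\one$ yields $w_\ell\ge\lambda^{\ell+1}/q$, which proves (a). By \eqref{eq:identity} we have $w_2\ge\lambda(2\lambda-q)$, which proves (b).

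Now let $\ell\ge4$ be even. Put $R:=V\setminus N$ and $W(S):=2\sum_{vw\in E(G[S])}x_vx_w$. Multiply the eigenvalue equation at $v$ by $x_v$, and sum over $R$ and over $N$ separately. The edges between $R$ and $N$ contribute equally to the two sums, so $\lambda\bigl(\sum_{v\in R}x_v^2-\sum_{v\in N}x_v^2\bigr)=W(R)-W(N)$. Since $\sum_{v\in N}x_v=\lambda$, it follows that
\begin{equation}\label{eq:split}
  2s-q=2\lambda+2\sum_{v\in R}x_vz_v+\frac{W(R)-W(N)}{\lambda}.
\end{equation}
We show that the last term of \eqref{eq:identity} outweighs the one negative term of \eqref{eq:split}.

Let $\bm y:=A\bm z$, so that $y_v=\sum_{w\in N(v)}(1-x_w)=d_v-\lambda x_v\ge0$. Taking $\bm f=\bm e_v$ and $k=2$ in \eqref{eq:CS} gives $d_v\ge\lambda^2x_v^2/q$. Hence
\begin{equation}\label{eq:heavy}
  y_v\ge\frac{\lambda^2x_v^2}{2q}\qquad\text{whenever } x_v\ge\frac{2q}{\lambda}.
\end{equation}
Let $\sigma_v$ be the sum of $x_w$ over the neighbors $w$ of $v$ with $x_w\le x_v$. We claim that $x_v\sigma_v\le2qy_v/\lambda$ for every $v$. If $x_v\ge2q/\lambda$, this follows from $\sigma_v\le\lambda x_v$ and \eqref{eq:heavy}. Otherwise $x_v<2q/\lambda\le\frac12$, so each term $x_w$ of $\sigma_v$ is at most $1-x_w$. Then $\sigma_v\le y_v$, and the claim follows again. Charging each edge inside $N$ to an end with the larger coordinate, we obtain
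\[
  W(N)\le2\sum_{v\in N}x_v\sigma_v\le\frac{4q}{\lambda}\,(A\bm y)_u .
\]
Combine this with \eqref{eq:heavy} for $v=u$ and with \eqref{eq:CS} for $\bm f=\bm e_u$. As all entries are nonnegative,
\begin{align*}
  \bm z^\T A^{\ell-1}\bm z=\bm y^\T A^{\ell-4}(A\bm y)
  &\ge y_u\,(A^{\ell-4})_{uu}\,(A\bm y)_u\\
  &\ge\frac{\lambda^2}{2q}\cdot\frac{\lambda^{\ell-4}}{q}\cdot\frac{\lambda W(N)}{4q}
   \ge2\lambda^{\ell-2}W(N).
\end{align*}
Now \eqref{eq:identity} and \eqref{eq:split} give
\[
  w_\ell-2\lambda^\ell\ge\lambda^{\ell-2}\bigl(W(N)+W(R)\bigr)+2\lambda^{\ell-1}\sum_{v\in R}x_vz_v\ge0 .
\]
If $w_\ell=2\lambda^\ell$, then $N$ and $R$ are independent and $x_v=1$ for all $v\in R$. For such $v$ we have $N(v)\subseteq N$ and $\sum_{w\in N(v)}x_w=\lambda=\sum_{w\in N}x_w$. So $N(v)=N$, and $G$ is complete bipartite.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

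\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
We first check the listed graphs. A regular complete $r$-partite graph on $n$ vertices has $\lambda=(1-\frac1r)n$ and $w_\ell=n\lambda^{\ell-1}$, so it attains equality. The graph $K_{a,b}$ has $\lambda=\sqrt{ab}$, with $w_\ell=2\lambda^\ell$ for even $\ell$ and $w_\ell=(a+b)\lambda^{\ell-1}$ for odd $\ell$. So for $r=2$ it attains equality exactly when $\ell$ is even or $a=b$.

Some component $C$ of $G$ has $\lambda(C)=\lambda(G)$. We have $w_\ell(C)\le w_\ell(G)$, with equality exactly when $G=C$, or when $\ell\ge2$ and all other components are isolated vertices. We may therefore assume that $G$ is connected. Suppose that
\begin{equation}\label{eq:reverse}
  \lambda^\ell\ge\Bigl(1-\frac1r\Bigr)w_\ell .
\end{equation}
It suffices to show that equality holds in \eqref{eq:reverse}, and that $G$ is complete $r$-partite, and regular if $r\ge3$. Let $\bm x$ be the unit Perron vector and $\pi_v:=x_v^2$.

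\smallskip
\noindent\emph{Case 1: $\norm{\pi}_\infty>\eta$.}
Lemma \ref{lem:peak} applies, because $q=1/\norm{\pi}_\infty<1/\eta$ and $\lambda\ge16/\eta^3$. By \eqref{eq:reverse}, we have $w_\ell\le2\lambda^\ell$, and $w_\ell\le\frac32\lambda^\ell$ if $r\ge3$. Since $(r,\ell)\ne(2,2)$, parts (a) and (b) show that $\ell$ is even and at least $4$. By part (c), we have $r=2$ and $w_\ell=2\lambda^\ell$, and $G$ is complete bipartite.

\smallskip
\noindent\emph{Case 2: $\norm{\pi}_\infty\le\eta$.}
By Lemma \ref{lem:template}, $G$ is $K_r^+[t]$-free. Lemma \ref{lem:bridge}, Theorem \ref{thm:weighted} and \eqref{eq:reverse} give
\[
  \lambda^\ell\le\Phi_G(\pi)\,w_\ell\le\Bigl(1-\frac1r\Bigr)w_\ell\le\lambda^\ell ,
\]
so equality holds throughout. Hence $G$ is complete $r$-partite and $x_ux_v$ is constant on the edges. If $r\ge3$, then any two vertices have a common neighbor, so $\bm x$ is constant and $G$ is regular.
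\end{proof}

\section{Proof of the exact weighted Tur\'an theorem}\label{sec:weighted}

Throughout this section, $r,t\ge2$ are fixed, and $\eps$ and $\eta$ are given by \eqref{eq:constants}.

\subsection{Graphs of large weighted minimum degree}

\begin{lemma}\label{lem:degree}
Let $\bm p$ be a probability vector on $V(G)$ such that $\norm{\bm p}_\infty\le\eta/\eps$ and $p(N(v))\ge1-\frac1r-\eps$ for every vertex $v$. If $G$ contains $K_{r+1}$, then it contains $K_r^+[t]$.
\end{lemma}

\begin{proof}
\emph{Step 1. An edge with a heavy common neighborhood.}
Let $K$ be a clique on $r+1$ vertices, and put $k_v:=|N(v)\cap K|$. Every integer $k$ satisfies $(k-r)(k-r+1)\ge0$, that is, $\binom k2\ge(r-1)k-\binom r2$. Also $\sum_vp_vk_v=\sum_{a\in K}p(N(a))$. Therefore
\[
  \sum_{\{a,b\}\subseteq K}p\bigl(N(a)\cap N(b)\bigr)=\sum_vp_v\binom{k_v}2
  \ge(r-1)(r+1)\Bigl(1-\frac1r-\eps\Bigr)-\binom r2 .
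\]
Dividing by $\binom{r+1}2$, we find an edge $ab$ for which $D:=N(a)\cap N(b)$ satisfies
\[
  p(D)\ge1-\frac2r+\frac2{r^2(r+1)}-2\eps=1-\frac2r+(2r-2)\eps .
\]

\smallskip
\noindent\emph{Step 2. Many cliques.}
Call $(v_1,\dots,v_r)$ \emph{good} if its entries are pairwise adjacent and $v_1,\dots,v_{r-1}\in D$. Build such a tuple one entry at a time. Each earlier entry rules out its non-neighbors, itself included, and these have weight at most $\frac1r+\eps$. So the choices for each of $v_1,\dots,v_{r-1}$ have weight at least $p(D)-(r-2)(\frac1r+\eps)\ge\eps$, and the choices for $v_r$ have weight at least $1-(r-1)(\frac1r+\eps)\ge\eps$. Thus $r$ independent samples from $\bm p$ form a good tuple with probability at least $\eps^r$.

\smallskip
\noindent\emph{Step 3. Blowing up.}
Suppose that an event determined by independent samples has probability $\alpha$. Replace one sample by $t$ independent copies, and require the event to hold for each copy. If $\theta$ is the conditional probability of the old event given the other samples, then the new event has probability $\mathbb E[\theta^t]\ge(\mathbb E\,\theta)^t=\alpha^t$ by convexity.

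Apply this to $v_1,\dots,v_r$ in turn. We obtain $r$ lists $L_1,\dots,L_r$, each of $t$ independent samples, such that with probability at least $\eps^{rt^r}$ every tuple in $L_1\times\dots\times L_r$ is good. The probability that some list repeats a vertex is at most
\[
  r\binom t2\sum_vp_v^2\le r\binom t2\frac\eta\eps<\eps^{rt^r}.
\]
So there are sets $L_1,\dots,L_r$ of size $t$ for which all these tuples are good. Any two of the sets $L_1,\dots,L_{r-1},L_r\cup\{a,b\}$ are completely joined, and hence disjoint. The last one has at least $t$ vertices and contains the edge $ab$. This gives a copy of $K_r^+[t]$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:weighted}}

\begin{proof}[{\bf Proof of Theorem \ref{thm:weighted}}]
Deleting the vertices of weight zero, we may assume that $\bm p$ is positive. Suppose that $\Phi_G(\bm p)\ge1-\frac1r$. By Lemma \ref{lem:MS}, it is enough to show that $G$ is $K_{r+1}$-free.

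Let $\bm y$ maximize the quadratic form
\[
  g(\bm y):=\bm y^\T A\bm y-\Bigl(1-\frac1r-\eps\Bigr)\Bigl(\sum_vy_v\Bigr)^2
\]
over the box $\{\bm y:0\le y_v\le p_v\text{ for all }v\}$. Let $S$ be the support of $\bm y$, and put $M:=\sum_vy_v\le1$. Then
\[
  \eps\le g(\bm p)\le g(\bm y)\le M^2\le M ,
\]
so $\bm p':=\bm y/M$ is a probability vector on $S$ with $\norm{\bm p'}_\infty\le\eta/\eps$. For $v\in S$, the coordinate $y_v$ can be decreased without leaving the box. Hence $\partial g/\partial y_v\ge0$ at $\bm y$, which says that
\[
  p'\bigl(N(v)\cap S\bigr)\ge1-\frac1r-\eps .
\]
Since $G[S]$ is $K_r^+[t]$-free, Lemma \ref{lem:degree} shows that it is $K_{r+1}$-free. Lemma \ref{lem:MS} then gives $\bm y^\T A\bm y\le(1-\frac1r)M^2$, and so
\[
  \eps\le g(\bm y)\le\eps M^2 .
\]
Thus $M=1$, which forces $\bm y=\bm p$. Therefore $S=V$, and $G$ is $K_{r+1}$-free.
\end{proof}

\section{Concluding remarks}

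The identity \eqref{eq:identity} holds for every connected graph with an edge, and it gives $w_\ell\ge\lambda^{\ell-1}(2\lambda-q)$. Consequently, if $\lambda^\ell\ge(\frac12+\delta)w_\ell$ for some $\ell\ge1$ and $\delta>0$, then the unit Perron vector satisfies
\[
  \max_vx_v^2=\frac1q\le\frac{1+2\delta}{4\delta\lambda}.
\]
This sharpens the bound $\delta^{-8}\lambda^{-1}$, for $\delta<0.1$, in the flatness lemma of Li, Liu and Zhang \cite[Lemma 3.1]{LLZ1}.

The results of \cite{Li} on unbalanced trees and on the entropic Tur\'an theorem use the forbidden graph only through the weighted inequality. They therefore hold with the constant $\eta$ of \eqref{eq:constants}, and no longer depend on the removal lemma. We have not treated the supersaturation and stability theorems of that paper, since the proof above does not need them. Our threshold satisfies $\log\lambda_0=O_r(t^r)$, and we have not tried to optimize it.

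\end{document}
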